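# The sandpile model on blow-up graphs: Donaldson–Thomas invariants, Kac polynomials, and the choice of a sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a cancellation-free combinatorial formula for every coefficient of every motivic Donaldson–Thomas invariant of a symmetric quiver. The formula counts sorted recurrent configurations of the Abelian sandpile model by their level. The graphs that carry these configurations arise from the quiver through two contraction moves, which are repeated until one vertex is singled out as the sink. No condition is placed on the dimension vector. This yields a combinatorial rule for the intersection Betti numbers of the moduli spaces of semisimple representations. It also yields a rule for the Kac polynomials, at all dimension vectors, of a class of quivers that contains the $g$-loop quivers and the comet-shaped quivers of positive genus.

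## 1. Introduction

Merino [18] proved that the level statistic on the recurrent configurations of a graph is distributed as the Tutte specialization $T(1,q)$. When the graph is assembled from cliques and independent sets, one can sort the configurations within each part. Derycke, Dukes and Le Borgne [5] studied these sorted configurations on the complete split graph, and D'Adderio et al. [4] did so for any number of parts. Two counting methods appear in [5]. One places the recurrent configurations inside a larger set that is counted by a product, and then divides. The other groups configurations by a bounce path, so that each group is counted by a product of $q$-multinomial coefficients.

We apply sorted recurrent configurations to a problem about quivers. Kontsevich and Soibelman [15] defined the motivic Donaldson–Thomas (DT) invariants of a symmetric quiver by a plethystic logarithm, which is an alternating sum of rational functions. Efimov [8] proved by algebra that they have non-negative integer coefficients, and Meinhardt and Reineke [17] identified the coefficients with intersection Betti numbers. The problem is to say what these integers count.

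There are several partial answers.

- For the quiver with one vertex, Reineke [21] wrote the invariant in dimension $n$ as a sum over cyclic words divided by $1+q+\dots+q^{n-1}$.
- The value at $q=1$ counts orbits of break divisors. This is due to Konvalinka and Tewari [16] for one vertex, and to Reineke, Rhoades and Tewari [22] for quivers with a loop at each vertex.
- The graded invariants have been realized as Hilbert series in [22] and by Dotsenko and Mozgovoy [7].
- Jankowski et al. [13] reduced all symmetric quivers to those with one vertex, using the unlinking operation of Ekholm, Kucharski and Longhi [9].

To our knowledge, no subtraction-free rule for the individual coefficients was known, even for one vertex with two loops. From the sandpile point of view the difficulty is easy to describe. The dimension vector gives a graph made of classes of interchangeable vertices, and no vertex can be made the sink without breaking the symmetry.

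In Section 2 we define these graphs and two moves on them, and state the main result, Theorem 2.4. In Section 3 we treat the case in which some class is a single vertex. There the argument resembles the first method, with Dhar's burning algorithm performing the division. In Section 4 we use Durfee dissection, which resembles the second method, to show that both moves expand the DT invariant positively, and this completes the proof.

One of our moves is the unlinking of [9]. The other removes loops, and it is what resolves the one-vertex case. It rests on Durfee dissection [2]. The idea of iterating a partition identity to absorb a factor $1-q$ comes from O'Hara's unimodality proof, in Zeilberger's formulation [23]; see also [20]. We do not use Efimov's positivity theorem, so we obtain an elementary proof of it along the way.

In Section 5 we turn to Kac polynomials [14]. Their coefficients are non-negative by work of Mozgovoy [19] for quivers with a loop at each vertex, and of Hausel, Letellier and Rodriguez-Villegas [11] in general. Combinatorial rules are known for the dimension vector $(1,\dots,1)$ and for certain supernova quivers; see [1] and [10]. Theorem 5.2 gives a rule at all dimension vectors, including divisible ones, provided that the vertices without loops lie on tails. It does not cover arbitrary quivers, as we discuss in Section 6.

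## 2. Sorted recurrent configurations and two contraction moves

Throughout, $u=q^{-1}$ and $(u)_n=(1-u)\cdots(1-u^n)$. For a vector $d$ we put $(u)_d=\prod_a(u)_{d_a}$ and $|d|=\sum_a d_a$.

### 2.1. Donaldson–Thomas invariants

Let $I$ be a finite totally ordered set, whose elements we call *classes*. A symmetric integer matrix $\kappa=(\kappa_{ab})_{a,b\in I}$ is *admissible* if $\kappa_{ab}\ge0$ for $a\ne b$ and $\kappa_{aa}\ge-1$. Such matrices correspond to symmetric quivers: draw $\kappa_{ab}+\delta_{ab}$ arrows from $a$ to $b$. For $d\in\mathbb N^I$ set

$$e(d)=\sum_a\kappa_{aa}\binom{d_a}{2}+\sum_{a<b}\kappa_{ab}d_ad_b,\qquad \epsilon(d)=\sum_a\kappa_{aa}d_a .$$

Let $\psi_r$ raise $q$ and every variable $x_a$ to the $r$th power. Let $\operatorname{Exp}F=\exp\sum_{r\ge1}\psi_r(F)/r$, and let $\operatorname{Log}$ be its inverse. Define $D^\kappa_d\in\mathbb Q(q)$ by

$$Z_\kappa(x):=\sum_{d\in\mathbb N^I}(-1)^{\epsilon(d)}\frac{q^{e(d)-|d|}}{(u)_d}\,x^d=\operatorname{Exp}\Big(\frac1{q-1}\sum_{d\neq0}(-1)^{\epsilon(d)}D^\kappa_d(q)\,x^d\Big).\tag{1}$$

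Replacing $x_a$ by $q^{1+\kappa_{aa}/2}x_a$ turns $Z_\kappa$ into the usual series $\sum_d(-q^{1/2})^{-\chi(d,d)}x^d/(u)_d$, where $\chi$ is the Euler form. So $D_d^\kappa$ is the motivic DT invariant, up to a sign and a power of $q^{1/2}$.

We call $(\kappa,d)$, with $d\neq 0$, a *pattern*. Classes with $d_a=0$ do not affect $D^\kappa_d$ and are always discarded.

### 2.2. The sandpile model

The *blow-up graph* $G(\kappa,d)$ has a set $V_a$ of $d_a$ vertices for each class $a$. Two distinct vertices in $V_a$ and $V_b$ are joined by $\max(\kappa_{ab},0)$ edges; here $a=b$ is allowed.

Suppose that some class consists of a single vertex $s$, and take it as the sink. A *stable configuration* assigns an integer $0\le c(v)<\deg v$ to each vertex $v\ne s$. Its *deficit* is $r(v)=\deg v-c(v)$.

In Dhar's burning algorithm [6], the sink burns first. A vertex $v$ then burns as soon as at least $r(v)$ edges join it to burnt vertices. The configuration is *recurrent* if every vertex burns. In particular, a disconnected graph has no recurrent configuration, and a graph with one vertex has exactly one.

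**Definition 2.1.** A configuration is *sorted* if it is weakly decreasing on each $V_a$, and strictly decreasing when $\kappa_{aa}=-1$. We write $\mathsf{SortedRec}(\kappa,d)$ for the set of sorted recurrent configurations, and put

$$\mathsf{level}(c)=\sum_{v\ne s}c(v)-\#\{\text{edges not incident to }s\}.$$

The complete split graph of [5] is the case of three classes: the sink, a class with $\kappa_{aa}=1$, and a class with $\kappa_{aa}=0$. All off-diagonal entries are $1$.

### 2.3. Choosing a sink

The last class $a$ of a pattern is its *pivot*. When $d_a\ge2$, we transform the pattern by one of the following moves. Entries of $\kappa$ that are not mentioned stay the same.

**Move A.** This applies when $N=\kappa_{aa}\ge1$. Choose a partition $\lambda$ of $d_a$. Replace $a$ by classes $a_1<a_2<\cdots$, where the size of $a_k$ is the number of parts of $\lambda$ equal to $k$. Put

$$\kappa'_{a_kb}=k\kappa_{ab}\quad(b\ne a),\qquad \kappa'_{a_ka_l}=Nkl-2\min(k,l).$$

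The *weight* of the move is $\sum_i\big(N\binom{\lambda_i}2-\lambda_i+1\big)$.

**Move B.** This applies when $\kappa_{aa}\le0$ and $\kappa_{ab}\ge1$ for some $b\ne a$. Take the first such $b$, and choose $0\le k\le\min(d_a,d_b)$. Lower $d_a$ and $d_b$ by $k$, and append a new last class $z$ of size $k$. Put

$$\kappa'_{ab}=\kappa_{ab}-1,\qquad \kappa'_{zy}=\kappa_{ay}+\kappa_{by}\quad(y\in I),\qquad \kappa'_{zz}=\kappa_{aa}+\kappa_{bb}+2\kappa_{ab}.$$

The *weight* of the move is $k(\kappa_{ab}-1)$.

Informally, Move A contracts blocks of sizes $\lambda_1,\lambda_2,\dots$ in the pivot class, and Move B contracts a matching of size $k$. Each move then deletes some edges. The weight is the number of loops created by the contraction, as in the recursion for the Tutte polynomial.

**Lemma 2.2.** *Both moves have non-negative weight and produce an admissible matrix.*

*Proof.* For Move A we have $N\binom k2\ge k-1$. Moreover $\kappa'_{a_ka_l}=\min(k,l)\,(N\max(k,l)-2)$. This is non-negative unless $N=k=l=1$, when it is a diagonal entry equal to $-1$.

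For Move B, the inequality $\kappa_{ab}\geq1$ gives $\kappa_{aa}+\kappa_{ab}\ge0$ and $\kappa_{bb}+\kappa_{ab}\ge0$. These two numbers are $\kappa'_{za}$ and $\kappa'_{zb}$, and their sum is $\kappa'_{zz}$. The remaining assertions are immediate. ∎

**Definition 2.3.** A *reduction* $\rho$ of a pattern is a sequence of moves, possibly empty, that ends when the pivot has size $1$. Its weight $\mathsf{wt}(\rho)$ is the sum of the weights of its moves. We write $\mathsf{SortedRec}(\rho)$ for the set of sorted recurrent configurations of the final pattern, with the pivot as sink.

A pattern whose pivot has size at least $2$, and to which neither move applies, is a *dead end*. It has no reductions.

**Theorem 2.4.** *Every pattern $(\kappa,d)$ has finitely many reductions, and*

$$D^\kappa_d(q)=\sum_{\rho}\ \sum_{c\in\mathsf{SortedRec}(\rho)}q^{\,\mathsf{wt}(\rho)+\mathsf{level}(c)},$$

*where $\rho$ runs over these reductions.*

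**Example 2.5.** Take one vertex with two loops, so that $\kappa=(1)$, and let $d=6$. The first move is Move A. Six partitions contribute.

| $\lambda$ | weight | resulting pattern | contribution |
|---|---|---|---|
| $6$ | 10 | the sink alone | $q^{10}$ |
| $51$ | 6 | one vertex, with 3 edges to the sink | $q^6(1+q+q^2)$ |
| $42$ | 3 | one vertex, with 4 edges to the sink | $q^3(1+q+q^2+q^3)$ |
| $411$ | 3 | a strictly sorted pair, each with 2 edges to the sink | $q^3\cdot q$ |
| $33$ | 2 | one class of size 2, with $N=3$ | $q^2(q^2+1)$ |
| $321$ | 1 | two non-adjacent vertices, with 2 edges and 1 edge to the sink | $q(1+q)$ |

After $33$, a reduction continues either with the partition $2$, of weight $2$, or with $11$ and then $2$, of weight $0$. The total is

$$D_6=q^{10}+q^8+q^7+2q^6+q^5+3q^4+q^3+2q^2+q .$$

At $q=1$ this is $13$, the known numerical invariant [21].

**Example 2.6.** Take two vertices without loops, joined by two arrows in each direction, and let $d=(2,2)$. The first move is Move B, with weight $k$.

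- The choice $k=2$ leaves one class of size $2$ with $N=2$, and contributes $q^2\cdot q$.
- The choice $k=1$ leaves a triangle, and contributes $q(2+q)$.
- The choice $k=0$ leads only to dead ends and a disconnected graph.

Hence $D_{(2,2)}=q^3+q^2+2q$, which agrees with direct expansion of (1).

Let $\mathcal M_d$ be the variety of semisimple complex representations of dimension $d$. Suppose that a simple representation of dimension $d$ exists. By the main theorem of [17] and Poincaré duality, the intersection cohomology of $\mathcal M_d$ lies in even degrees and satisfies

$$\sum_i\dim IH^{2i}(\mathcal M_d)\,q^{\,e(d)-|d|+1-i}=D_d^\kappa(q).$$

This gives the following consequence of Theorem 2.4.

**Corollary 2.7.** *If a simple representation of dimension $d$ exists, then $\dim IH^{2i}(\mathcal M_d)$ is the number of pairs $(\rho,c)$ with $\mathsf{wt}(\rho)+\mathsf{level}(c)=e(d)-|d|+1-i$.*

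We split the proof of Theorem 2.4 into Theorem 3.1, which concerns the final pattern of a reduction, and Theorem 4.2, which concerns a single move.

## 3. Patterns with a sink

The result of this section is a sandpile form of a known phenomenon. The quotient of series that occurs in its proof counts points on framed quiver moduli; compare [21, 24].

**Theorem 3.1.** *If $d_s=1$ and the class $s$ is taken as the sink, then*

$$D^\kappa_d(q)=\sum_{c\in\mathsf{SortedRec}(\kappa,d)}q^{\mathsf{level}(c)}.$$

*Proof.* Let $I^\circ=I\setminus\{s\}$ and $w_a=\kappa_{sa}$. Let $Z^\circ$ be the series (1) for the classes in $I^\circ$, and write $Z^\circ(q^wx)$ for the result of replacing each $x_a$ by $q^{w_a}x_a$. Then

$$Z_\kappa=Z^\circ(x)+(-1)^{\kappa_{ss}}\frac{x_s}{q-1}Z^\circ(q^wx)+O(x_s^2).$$

The series $\operatorname{Log}Z_\kappa$ and $\log Z_\kappa$ have the same coefficient of $x_s^1$. Consequently

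$$\sum_{\beta\in\mathbb N^{I^\circ}}(-1)^{\epsilon(\beta)}D^\kappa_{(1,\beta)}x^\beta=\frac{Z^\circ(q^wx)}{Z^\circ(x)},\tag{2}$$

where $(1,\beta)$ has entry $1$ at $s$.

For $\alpha\in\mathbb N^{I^\circ}$ let $G_\alpha=G(\kappa,(1,\alpha))$, and let $E(\alpha)$ be its number of edges not incident to $s$. Let $\mathcal R_\alpha$ be the set of positive integer functions $r$ on the non-sink vertices that are weakly increasing on each class, and strictly increasing when $\kappa_{aa}=-1$. These are the deficits of sorted stable configurations in which negative heights are allowed. Summing one class at a time gives, as series in $u$,

$$\sum_{r\in\mathcal R_\alpha}q^{E(\alpha)-|r|}=\frac{q^{e(\alpha)-|\alpha|}}{(u)_\alpha}.\tag{3}$$

The non-sink degrees add up to $2E(\alpha)+w\cdot\alpha$. So the level of $r$ is $E(\alpha)+w\cdot\alpha-|r|$, and $Z^\circ(q^wx)$ is the level generating function of the sets $\mathcal R_\alpha$, with signs $(-1)^{\epsilon(\alpha)}$.

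Run the burning algorithm on $r\in\mathcal R_\alpha$. Let $B$ be the set of non-sink vertices that burn, and put

$$\beta_a=|B\cap V_a|,\qquad \gamma=\alpha-\beta,\qquad t_a=w_a+\sum_b\max(\kappa_{ab},0)\beta_b.$$

An unburnt vertex of $V_a$ has $r(v)>t_a$, and a burnt one has $r(v)\le t_a$. Thus $B\cap V_a$ is an initial segment of $V_a$. The restriction $r|_B$ is the deficit of a sorted recurrent configuration $c$ on $G_\beta$. Subtracting $t_a$ from the remaining entries of each $V_a$ gives an element $r'\in\mathcal R_\gamma$.

Conversely, start from any such pair $(c,r')$. In each class, list the deficits of $c$ followed by the entries of $r'$ increased by $t_a$. The former are at most $t_a$ and the latter exceed $t_a$, so the result lies in $\mathcal R_\alpha$. All the vertices coming from $c$ burn, and none of the others can be the first to join them. Hence $r\mapsto(c,r')$ is a bijection.

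The sum $\sum_a\gamma_at_a$ counts the edges between the unburnt vertices and $B\cup\{s\}$. Therefore

$$E(\alpha)+w\cdot\alpha-|r|=\mathsf{level}(c)+E(\gamma)-|r'|.$$

Since $\epsilon$ is additive, (3) now gives

$$Z^\circ(q^wx)=Z^\circ(x)\sum_\beta(-1)^{\epsilon(\beta)}x^\beta\sum_{c\in\mathsf{SortedRec}(\kappa,(1,\beta))}q^{\mathsf{level}(c)}.$$

Comparison with (2) finishes the proof. ∎

## 4. Bounce paths and the two moves

Read backwards, a weakly increasing deficit vector is an integer partition. The bounce path that traces its successive Durfee squares groups these vectors into families counted by $q$-binomial coefficients. This proves the following classical identities [2]. We write $m_k(\lambda)$ for the number of parts of $\lambda$ equal to $k$.

**Lemma 4.1.** *For $m,n\ge0$,*

$$\frac1{(u)_n}=\sum_{\lambda\vdash n}\frac{u^{2\sum_{i<j}\min(\lambda_i,\lambda_j)}}{\prod_k(u)_{m_k(\lambda)}},\tag{4}$$

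$$\frac1{(u)_m(u)_n}=\sum_{k=0}^{\min(m,n)}\frac{u^{(m-k)(n-k)}}{(u)_{m-k}(u)_{n-k}(u)_k}.\tag{5}$$

*Proof.* Partitions with exactly $n$ parts have generating function $u^n/(u)_n$. Given such a partition, remove the rows that meet its Durfee square, and repeat. The squares have sides $n_1\ge n_2\ge\cdots$, with sum $n$.

To the right of the first square lies any partition with at most $n_1$ parts. To the right of square $i+1$ lies any partition in a box with $n_{i+1}$ rows and $n_i-n_{i+1}$ columns. So the family with given sides has generating function

$$\frac{u^{\sum n_i^2}}{(u)_{n_1}}\prod_{i\ge1}\binom{n_i}{n_{i+1}}_u=\frac{u^{\sum n_i^2}}{\prod_i(u)_{n_i-n_{i+1}}}.$$

Let $\lambda$ be the conjugate of $(n_1,n_2,\dots)$. Then $n_k-n_{k+1}=m_k(\lambda)$ and $\sum n_i^2=n+2\sum_{i<j}\min(\lambda_i,\lambda_j)$. This proves (4).

For (5), assume $m\ge n$. In a partition with at most $n$ parts, find the largest rectangle with $n-k$ rows and $m-k$ columns, where $0\le k\le n$. To its right lies any partition with at most $n-k$ parts. Below it lies any partition in a box with $k$ rows and $m-k$ columns. Hence

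$$\frac1{(u)_n}=\sum_k\frac{u^{(m-k)(n-k)}}{(u)_{n-k}}\binom mk_u ,$$

and we divide by $(u)_m$. ∎

**Theorem 4.2.** *Suppose that Move A or Move B applies to $(\kappa,d)$. Then*

$$D^\kappa_d=\sum q^{\mathrm{weight}}\,D^{\kappa'}_{m},$$

*where the sum runs over the choices in that move, and $(\kappa',m)$ is the resulting pattern. Moreover $e'(m)<e(d)$, where $e'$ is formed from $\kappa'$.*

*Proof.* Let $I'$ be the set of new classes, before empty ones are discarded. For Move A we include $a_k$ for $k\le d_a$, and work modulo $x_a^{d_a+1}$. Identify each class with its unit vector. Define an additive map $\phi:\mathbb N^{I'}\to\mathbb N^I$ by $\phi(a_k)=ka$ for Move A, by $\phi(z)=a+b$ for Move B, and by $\phi(y)=y$ for every other class. The choices in the move are exactly the vectors $m$ with $\phi(m)=d$.

Define a symmetric matrix $\theta$ on $I'$ by $\theta_{a_ka_l}=2\min(k,l)$ for Move A, and by $\theta_{ab}=\theta_{ba}=1$ for Move B. All other entries are zero. Regarding $\kappa$ as a bilinear form, we have in both cases

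$$\kappa'_{pp'}=\kappa(\phi p,\phi p')-\theta_{pp'}.$$

Put $\theta(m)=\sum_p\theta_{pp}\binom{m_p}2+\sum_{p<p'}\theta_{pp'}m_pm_{p'}$. Lemma 4.1 says that

$$\frac1{(u)_\alpha}=\sum_{\phi(m)=\alpha}\frac{u^{\theta(m)}}{(u)_m}\tag{6}$$

for each $\alpha$ under consideration. The identity $e(\alpha+\beta)=e(\alpha)+e(\beta)+\kappa(\alpha,\beta)$ gives

$$e(\phi m)-\theta(m)=e'(m)+\sum_pm_p\,e(\phi p).\tag{7}$$

Set $\ell_p=e(\phi p)-|\phi p|+1$. This equals $N\binom k2-k+1$ for $p=a_k$, equals $\kappa_{ab}-1$ for $p=z$, and is zero otherwise. So $\sum_p\ell_pm_p$ is the weight of the move, and (7) becomes

$$e(\phi m)-|\phi m|-\theta(m)=e'(m)-|m|+\sum_p\ell_pm_p.$$

The signs also agree. Indeed $\theta_{pp}$ is even, so $\kappa'_{pp}\equiv\kappa(\phi p,\phi p)\equiv\epsilon(\phi p)\pmod 2$.

Substituting (6) into (1), we find that $Z_\kappa$ is obtained from $Z_{\kappa'}$ by the substitution $x_p\mapsto q^{\ell_p}x^{\phi p}$. This substitution commutes with every $\psi_r$, and hence with $\operatorname{Log}$. The coefficient of $x^d$ gives the first assertion.

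For the second, take $\phi(m)=d$ in (7). All the numbers $\theta(m)$ and $e(\phi p)$ are non-negative. If $m$ uses $z$, or some $a_k$ with $k\ge2$, then that class has $e(\phi p)\ge1$. Otherwise $\theta(m)$ equals $d_a(d_a-1)$ for Move A and $d_ad_b$ for Move B, and both are positive. ∎

*Proof of Theorem 2.4.* A move never increases $|d|$, and every pattern satisfies $e(d)\ge-\binom{|d|}2$. By Theorem 4.2, any sequence of moves therefore has length at most $e(d)+\binom{|d|}2$. Each move offers finitely many choices. So there are finitely many reductions, and we may use induction on the greatest length of a sequence of moves.

If the pivot has size $1$, the claim is Theorem 3.1. If a move applies, it follows from Theorem 4.2 and induction.

It remains to show that $D^\kappa_d=0$ at a dead end. There the pivot $a$ has $\kappa_{aa}\in\{0,-1\}$, and $\kappa_{ab}=0$ for all $b\ne a$. So $Z_\kappa$ is a series in $x_a$ times a series in the other variables. By Euler's identities the first factor is

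$$\prod_{r\ge1}(1-u^rx_a)^{\mp1}=\operatorname{Exp}\Big(\pm\frac{x_a}{q-1}\Big),$$

with the upper signs when $\kappa_{aa}=0$. Hence $\operatorname{Log}Z_\kappa$ has no monomial divisible by $x_a^2$. Since $d_a\geq2$, we get $D^\kappa_d=0$. ∎

The rule is also a combinatorial interpretation in the sense of [20].

**Corollary 4.3.** *With $\kappa$ and $d$ written in unary, the coefficient of $q^j$ in $D^\kappa_d$ is a $\#\mathsf P$ function of $(\kappa,d,j)$.*

*Proof.* A reduction has polynomially many moves, and each pattern in it has at most $|d|$ classes. Each matrix is bounded above by a pullback of $\kappa$, so its entries are at most $|d|^2\max_{a,b}|\kappa_{ab}|$. Thus a pair $(\rho,c)$ has polynomial size. Its validity, weight and level can be computed in polynomial time, using the burning algorithm. ∎

## 5. Kac polynomials

Now let $Q$ be a quiver that need not be symmetric. Its Kac polynomial $A_v(q)$ counts the isomorphism classes of absolutely indecomposable representations of dimension $v$ over $\mathbb F_q$.

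Let $h_{ii'}$ be the number of arrows from $i$ to $i'$, minus $\delta_{ii'}$. For partitions put $\langle\pi,\sigma\rangle=\sum_{r,r'}\min(\pi_r,\sigma_{r'})$. Hua's formula [12] states that

$$\sum_{(\pi^i)}\frac{q^{\sum_{i,i'}h_{ii'}\langle\pi^i,\pi^{i'}\rangle}}{\prod_{i,k}(u)_{m_k(\pi^i)}}\prod_ix_i^{|\pi^i|}=\operatorname{Exp}\Big(\frac1{q-1}\sum_{v\ne0}A_v(q)x^v\Big),\tag{8}$$

where the sum runs over one partition for each vertex. It does not depend on the orientation of $Q$.

**Definition 5.1.** Let $J$ be the set of vertices that carry a loop. We call $Q$ *tailed* if each component of $Q\setminus J$ is a path $y_1,\dots,y_\ell$ with single edges, in which only $y_1$ may be adjacent to $J$. These components are the *tails*. There may be any number of edges between $y_1$ and $J$.

Every quiver in which each arrow has an endpoint in $J$ is tailed. So is every comet-shaped quiver of positive genus, which consists of one vertex with loops and any number of legs.

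Fix a total order on the edges between $J$ and the tails, and let $E_i$ be the set of those at $i\in J$. A *string at $i$* is a tuple $p=(k;(s_{e,t}))$ with $k\ge1$. For each $e\in E_i$ that leads to a tail of length $\ell$, it contains integers

$$k=s_{e,0}\ge s_{e,1}\ge\dots\ge s_{e,\ell}\ge0.$$

We list the entries after $k$ in order of $e$ and then of $t$, and compare strings at the same vertex lexicographically. The dimension vector $\dim p$ has entry $k$ at $i$. Its entry at the $t$th vertex of a tail is the sum of $s_{e,t}$ over the edges $e\in E_i$ leading to that tail. Its other entries are zero.

For strings $p$ at $i$ and $p'$ at $i'$, define

$$f(p,p')=h_{ii'}\min(k,k')+\sum_{e,e',t}\#\{j:\ s'_{e',t}<j\le s'_{e',t-1},\ \ j+\eta\le s_{e,t}\}.\tag{9}$$

Here $e\in E_i$ and $e'\in E_{i'}$ lead to the same tail, and $t$ runs from $1$ to the length of that tail. We take $\eta=0$ if $e<e'$, or if $e=e'$ and $p>p'$. Otherwise $\eta=1$.

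Since $i,i'\in J$, we have $f\ge0$. So $\kappa_{pp'}=f(p,p')+f(p',p)$ is an admissible matrix on any finite ordered set of strings.

**Theorem 5.2.** *Let $Q$ be tailed, and let $v$ be any dimension vector that is non-zero on $J$. Then*

$$A_v(q)=\sum_m\ \sum_\rho\ \sum_{c\in\mathsf{SortedRec}(\rho)}q^{\sum_p(f(p,p)+1)m_p+\mathsf{wt}(\rho)+\mathsf{level}(c)}.$$

*Here $m$ runs over the multisets of strings with $\sum_pm_p\dim p=v$, and $\rho$ runs over the reductions of the pattern $(\kappa,m)$.*

If $v$ vanishes on $J$, it is supported on quivers of type $A$, and $A_v$ is $1$ or $0$ according to whether $v$ is a root.

**Example 5.3.** Take one vertex with two loops, and $v=3$. A multiset of strings is a partition of $3$, and $f(k,k')=\min(k,k')$. The partitions $3$, $21$ and $111$ contribute $q^4$, $q^5(1+q)$ and $q^6(q^4+q^2+q)$. So the number of absolutely indecomposable pairs of $3\times3$ matrices, up to simultaneous conjugation, is

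$$q^{10}+q^8+q^7+q^6+q^5+q^4.$$

When there are no tails, the passage from (8) to a symmetric quiver is due to Mozgovoy [19]. The next proposition extends it, and is proved in the appendix. It uses the description of legs by invariant flags, as in [11].

**Proposition 5.4.** *For a tailed quiver, the left side of (8) is a series in the tail variables alone, with constant term $1$, multiplied by*

$$\sum_m\frac{q^{\sum_{p,p'}f(p,p')m_pm_{p'}}}{(u)_m}\,x^{\sum_pm_p\dim p},\tag{10}$$

*where $m$ runs over all finite multisets of strings.*

*Proof of Theorem 5.2.* Only the finitely many strings with $\dim p\le v$ affect the coefficient of $x^v$, so we keep only these. We have

$$\sum_{p,p'}f(p,p')m_pm_{p'}=e(m)+\sum_pf(p,p)m_p,$$

and every $\kappa_{pp}$ is even. Hence (10) is $Z_\kappa$ under the substitution $x_p\mapsto q^{f(p,p)+1}x^{\dim p}$.

Take $\operatorname{Log}$ in (8). The series in the tail variables does not contribute to $x^v$, because $v$ is non-zero on $J$. Therefore

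$$A_v=\sum_mq^{\sum_p(f(p,p)+1)m_p}D^\kappa_m ,$$

and Theorem 2.4 completes the proof. ∎

## 6. Conclusion

Theorem 2.4 covers all symmetric quivers, but Theorem 5.2 does not cover all quivers. A vertex without loops has $h_{ii}=-1$, which makes the matrix arising from (8) inadmissible. We were able to remove such vertices only when they lie on tails. We expect that this restriction is not needed.

**Conjecture 6.1.** *The coefficients of $A_v(q)$ form a $\#\mathsf P$ function of an arbitrary quiver and dimension vector, written in unary.*

Two further questions remain. The first is whether Theorem 2.4 extends to non-symmetric quivers with a generic stability condition. The second concerns symmetric quivers with a loop at each vertex, for which Theorem 2.4 and [22] show that the pairs $(\rho,c)$ are equinumerous with orbits of break divisors. An explicit bijection would carry our statistic over to those orbits.

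## Appendix A. A proof of Proposition 5.4

A *module* will mean a finite-dimensional $\mathbb F_q$-vector space with a nilpotent operator. Its type is the Jordan type of that operator. There are $q^{\langle\pi,\sigma\rangle}$ homomorphisms between modules of types $\pi$ and $\sigma$. A module of type $\pi$ has $q^{\langle\pi,\pi\rangle}\prod_k(u)_{m_k(\pi)}$ automorphisms [12]. It is enough to prove our identities when $q$ is a prime power.

Fix the partitions $\pi^i$ for $i\in J$, and fix a tail $y_1,\dots,y_\ell$. Let $\mu$ be the union of the partitions $\pi^i$, with one copy for each edge from $i$ to $y_1$. In (8), the sum over the partitions on this tail is a factor $H_\mu$ that depends only on $\mu$.

**Lemma A.1.** *Let $M$ be a module of type $\mu$. Then*

$$H_\mu=H_\emptyset\sum_{M\supseteq N_1\supseteq\dots\supseteq N_\ell}\ \prod_tx_{y_t}^{\dim N_t},$$

*where the sum runs over chains of submodules.*

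*Proof.* Put $V_0=M$ and $V_t=\mathbb F_q^{v_t}$ for $1\le t\le\ell$. Consider the choices of nilpotent operators $\omega_t$ on $V_t$, together with homomorphisms $\varphi_t:V_t\to V_{t-1}$. The coefficient of $\prod_t x_{y_t}^{v_t}$ in $H_\mu$ is the number of these choices divided by $\prod_t|GL_{v_t}|$.

Let $N_t$ and $K_t$ be the image and kernel of the composite map $V_t\to M$, with dimensions $n_t$ and $k_t$. Put $N_{\ell+1}=0$. Fix the chain $(N_t)$. There are $|GL_{v_t}|/(|GL_{k_t}|\,q^{k_tn_t})$ linear surjections $V_t\to N_t$. Fix these too, and split each $V_t$ as $K_t\oplus N_t$. Then

$$\omega_t=\begin{pmatrix}\omega^K_t&b_t\\0&\omega_M\end{pmatrix},\qquad \varphi_{t+1}=\begin{pmatrix}\varphi^K_{t+1}&c_t\\0&\iota\end{pmatrix},$$

where $\omega_M$ is the operator of $M$ and $\iota$ is the inclusion $N_{t+1}\subseteq N_t$.

The maps $(\omega^K,\varphi^K)$ must form a choice of the same kind for $M=0$. The only other conditions are

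$$b_t|_{N_{t+1}}=\varphi^K_{t+1}b_{t+1}+c_t\,\omega_M-\omega^K_tc_t\qquad(1\le t<\ell).$$

Choose the $c_t$ freely, and then choose $b_\ell,\dots,b_1$ in turn. This can be done in

$$\prod_tq^{k_tn_{t+1}}q^{k_t(n_t-n_{t+1})}=\prod_tq^{k_tn_t}$$

ways. These powers of $q$ cancel those in the number of surjections. What remains is the coefficient of $\prod_t x_{y_t}^{k_t}$ in $H_\emptyset$. ∎

Write $\mu^*_j$ for the number of parts of $\mu$ that are at least $j$. By Birkhoff's formula (see [3]), the number of submodules of type $\nu$ in a module of type $\mu$ is

$$\alpha_\mu(\nu)=\prod_{j\ge1}q^{\nu^*_{j+1}(\mu^*_j-\nu^*_j)}\binom{\mu^*_j-\nu^*_{j+1}}{\nu^*_j-\nu^*_{j+1}}_q .$$

**Lemma A.2.**

*(a) If $\mu=\mu^1\cup\dots\cup\mu^R$, then*

$$\alpha_\mu(\nu)=\sum_{\nu^1\cup\dots\cup\nu^R=\nu}q^X\prod_r\alpha_{\mu^r}(\nu^r),\qquad X=\sum_{r\ne r'}\sum_j(\nu^r)^*_{j+\eta}\big((\mu^{r'})^*_j-(\nu^{r'})^*_j\big),$$

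*where $\eta=0$ for $r<r'$ and $\eta=1$ for $r>r'$.*

*(b) Suppose that $\mu$ has $m$ parts, all equal to $k$. Pad $\nu$ with zeros to $m$ parts, and let $m_s$ of them equal $s$, for $0\le s\le k$. Then*

$$\alpha_\mu(\nu)=q^{\sum_{s>s'}(s-s')m_sm_{s'}}\frac{(u)_m}{\prod_s(u)_{m_s}}.$$

*Proof.* For (a), treat the factors of $\alpha_\mu(\nu)$ in decreasing order of $j$. At step $j$, put $A_r=(\mu^r)^*_j-(\nu^r)^*_{j+1}$ and apply the $q$-Vandermonde identity

$$\binom{\sum A_r}{B}_q=\sum_{\sum B_r=B}q^{\sum_{r<r'}B_r(A_{r'}-B_{r'})}\prod_r\binom{A_r}{B_r}_q .$$

Define $(\nu^r)^*_j=(\nu^r)^*_{j+1}+B_r$. The exponents from these identities, together with the terms $r\neq r'$ of $\sum_j\nu^*_{j+1}(\mu^*_j-\nu^*_j)$, add up to $X$.

For (b), use $\binom AB_q=q^{B(A-B)}\binom AB_u$. The binomial coefficients telescope. The exponent of $q$ becomes $\sum_{j\le k}\nu^*_j(m-\nu^*_j)$, which equals $\sum_{s>s'}(s-s')m_sm_{s'}$. ∎

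*Proof of Proposition 5.4.* Apply Lemma A.1 to every tail. The factors $H_\emptyset$ make up the series in the tail variables.

For a given tail, the number of chains with types $\nu_1,\dots,\nu_\ell$ is $\prod_t\alpha_{\nu_{t-1}}(\nu_t)$, where $\nu_0=\mu$. Write $\mu=\bigcup_e\nu_{e,0}$, where $\nu_{e,0}=\pi^i$ for $e\in E_i$. Apply Lemma A.2(a) for $t=1,\dots,\ell$ in turn, with the blocks ordered as the edges are. This gives a sum over partitions $\nu_{e,t}$ of a power of $q$ times $\prod_{e,t}\alpha_{\nu_{e,t-1}}(\nu_{e,t})$.

We now absorb these factors one at a time, in order of $e$ and then of $t$. Regard each part $k$ of $\pi^i$ as a partial string $(k)$. At every stage the denominator will be the product of $(u)_n$ over the multiplicities $n$ of the current partial strings. This holds at the start, by (8).

At stage $(e,t)$, with $e\in E_i$, the entries $s_{e,t-1}$ of the partial strings at $i$ are the parts of $\nu_{e,t-1}$, possibly with zeros. Split this partition into one rectangle for each distinct partial string, taken in decreasing lexicographic order. Apply Lemma A.2(a) to this splitting, and Lemma A.2(b) to each rectangle. The effect is to sum over all ways of appending an entry $s_{e,t}\le s_{e,t-1}$ to the partial strings. The numerators $(u)_m$ in (b) cancel the old denominators, and the new denominators have the required form.

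After the last stage we have a sum over multisets $m$ of strings, with denominator $(u)_m$ and the monomial shown in (10). It remains to identify the exponent of $q$.

The vertices in $J$ give the first term of (9). In Lemma A.2(a), an ordered pair of rows from different blocks contributes the number of $j$ with

$$s'_{e',t}<j\le s'_{e',t-1}\qquad\text{and}\qquad j+\eta\le s_{e,t}.$$

The splitting by edges therefore gives the terms of (9) with $e\ne e'$. The splitting into rectangles gives the terms with $e=e'$ in which $p$ and $p'$ differ before the entry $(e,t)$, because the order of those prefixes is the order of $p$ and $p'$.

Finally, suppose that $p$ and $p'$ agree before that entry. If $s_{e,t}>s'_{e,t}$, then $p>p'$ and the term in (9) equals $s_{e,t}-s'_{e,t}$. Otherwise the term is zero. This is the exponent in Lemma A.2(b). ∎
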